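# Symmetries and hidden relations of the $B\to K\pi\,l^+l^-$ angular distribution with any number of partial waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of continuous symmetries and of hidden relations of the $B\to K\pi l^+l^-$ distribution with all $K\pi$ partial waves up to an arbitrary spin $L$. Massless and massive leptons are treated, with and without scalar and tensor amplitudes. For the Standard Model operator basis we give all relations explicitly, at any lepton mass, and complete them to necessary and sufficient conditions for a distribution to come from amplitudes. These conditions require positivity at unphysical values of $\cos\theta_K$. For S, P and D waves with massless leptons we obtain all 17 relations among the measured moments, of which eight were known. With massive leptons and scalars there is no relation for $L\le2$, and there are exactly $2L-5$ for $L\ge3$. With tensors there is none.

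---

The angular coefficients of $B\to K^*l^+l^-$ are not all independent. Egede, Hurth, Matias, Ramon and Reece [1,2] showed that for a P wave, massless leptons and no scalars the distribution has four continuous symmetries, which form a $U(2)$, and obeys one non-linear relation. Lepton masses and scalars were analysed for the P wave in Ref. [3]. Hofer and Matias added the S wave for massless leptons and found two more relations [4]. Algueró et al. treated S and P waves with masses, using prescribed $m_{K\pi}$ line shapes to gain further observables [5].

Less is known beyond the P wave. LHCb has measured the S, P and D wave moments near $m_{K\pi}=1430$ MeV [6]. For massless leptons, Dey inferred from the $U(2)$ symmetry that these 41 moments obey 17 relations, and found eight of them [7]. Known bounds on the observables [4,5,8] give necessary conditions for S and P waves.

Here we solve the counting problem for every $L$ and every class of operators, and determine the exact physical region in three of the five classes. We work at fixed $q^2$ and $m_{K\pi}$ and assume no line shape. As in Ref. [1], the spin amplitudes are independent complex numbers and QED corrections are neglected.

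## 1 General method

The method has three steps: 1) sum the partial waves into polynomials in $\cos\theta_K$; 2) arrange the measured coefficients in a Hermitian $3\times3$ matrix; 3) study the polynomial factorizations of that matrix. Continuing amplitudes to unphysical angles is an old idea in partial-wave analysis [9].

Put
$$x=\cos\theta_K,\qquad s=\sin\theta_K,\qquad e=(\sin\theta_l\cos\phi,\ \sin\theta_l\sin\phi,\ \cos\theta_l),$$
and let $\Pi_n$ denote the polynomials in $x$ of degree at most $n$. A wave of spin $j$ contributes the Legendre polynomial $P_j(x)$ to helicity 0 and $sP_j'(x)$ to helicities $\pm1$ [7,10]. If all waves up to $L\ge1$ are present, a scalar amplitude is therefore an arbitrary element of $\Pi_L$. A vector amplitude is an arbitrary element of the $(3L+1)$-dimensional space
$$\mathcal V_L=\{H=(s\hat H_1,\ s\hat H_2,\ \hat H_3):\ \hat H_{1,2}\in\Pi_{L-1},\ \hat H_3\in\Pi_L\}.$$
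A hat will always remove one factor $s$ for each index 1 or 2. Complex conjugation acts on polynomial coefficients, and the dot product is bilinear. With $s^2=1-x^2$, quantities such as $|H|^2=\bar H\cdot H$ are polynomials, defined for all $x$.

Let $\kappa=2m_l/\sqrt{q^2}$ and $\beta=\sqrt{1-\kappa^2}>0$. Without tensors, the sum over lepton spins gives the standard distribution [11,12]
$$
J=|V|^2-\beta^2|e\cdot V|^2+\beta^2\big(|A|^2-|e\cdot A|^2\big)+2\beta\,e\cdot{\rm Im}(\bar V\times A)+2\beta\kappa\,{\rm Re}(\bar S\,e\cdot V)+\beta^2|S|^2+|P|^2 .\tag{1}
$$
Here $V,A\in\mathcal V_L$ multiply the vector and axial lepton currents, and $S\in\Pi_L$ is the scalar amplitude. The polynomial $P\in\Pi_L$ combines the timelike and pseudoscalar amplitudes.

With tensors, the four lepton spin states have independent amplitudes:
$$
J=\sum_\pm\tfrac12\big(|H_\pm|^2-|e\cdot H_\pm|^2\pm i\,e\cdot(\bar H_\pm\times H_\pm)\big)+|S+e\cdot T|^2+|P+e\cdot T'|^2 ,\tag{2}
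$$
where $H_\pm,T,T'\in\mathcal V_L$. Equation (1) is the special case $H_\pm=V\mp\beta A$, $T=\kappa V$, $T'=0$, $S\to\beta S$.

In all cases the distribution can be written uniquely as
$$
J=c+d\cdot e-e^TKe,\qquad K=K^T,\qquad K_{11}+K_{22}=0,\tag{3}
$$
with real coefficient functions
$$c,\,d_3,\,K_{33}\in\Pi_{2L},\qquad d_1,\,d_2,\,K_{13},\,K_{23}\in s\,\Pi_{2L-1},\qquad K_{11},\,K_{12}\in s^2\,\Pi_{2L-2}.$$
There are thus $n_C=18L+1$ angular coefficients. We collect $K$ and $d$ in the Hermitian matrix
$$M=K+\tfrac{i\beta}{2}[d],\qquad [d]_{ij}=\epsilon_{ijk}d_k .$$

For the amplitudes in (1), let $N$ be the $2\times3$ matrix with rows
$$u_1=\beta({\rm Re}\,V+i\,{\rm Im}\,A),\qquad u_2=\beta({\rm Im}\,V-i\,{\rm Re}\,A).\tag{4}$$
Its columns generalize the vectors $n_i$ of Ref. [1]. The matrix $G=N^\dagger N$ has real part $\beta^2{\rm Re}(\bar V_iV_j+\bar A_iA_j)$ and imaginary part $\beta^2[{\rm Im}(\bar V\times A)]$. Define $h\in\Pi_{2L-2}$ by $2s^2h=G_{11}+G_{22}$. Comparing (1) with (3) gives
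$$
M=G-s^2h\,\mathbb 1+i[\xi],\qquad \xi=\beta^2\kappa\,{\rm Re}(\bar SV),\tag{5}
$$
$$
c=K_{33}+2s^2h+f,\qquad f=\kappa^2|V|^2+\beta^2|S|^2+|P|^2 .\tag{6}
$$

We need two facts about polynomial matrices. Call a matrix with rows in $\mathcal V_L$ *regular* if its hatted version has maximal rank at every complex $x$ and at infinity. The value at infinity means the coefficients of $x^{L-1},x^{L-1},x^L$ in the three columns. Generic $2\times3$ and $4\times3$ matrices are regular, because the rank drops in codimension two and $x$ supplies only one parameter.

**Lemma 1.**

(a) Let $u,v$ be $2\times3$ matrices with rows in $\mathcal V_L$, with $u$ regular and $\Delta=\det(uv^T)\not\equiv0$. If $\delta v^Tu+v^T\delta u=\mu(x)\mathbb 1$, then $\delta u=\Omega u$ and $\delta v=-\Omega^Tv$ with constant $\Omega$.

(b) Let $U$ be a regular $4\times3$ matrix. If $\delta U^TU+U^T\delta U=0$, then $\delta U=\Omega U$ with constant antisymmetric $\Omega$.

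(c) Let $P$ have degree $L$ and no root in common with $\bar P$. Then $\delta P\mapsto{\rm Re}(\bar P\,\delta P)$ maps $\Pi_L$ onto the real polynomials in $\Pi_{2L}$, and $\Pi_{L-1}$ onto those in $\Pi_{2L-1}$.

*Proof.* (a) Put $w=u_1\times u_2$ and $\tilde w=v_1\times v_2$, so that $\Delta=w\cdot\tilde w$. Sandwiching the equation between $\tilde w^T$ and $w$ gives $\mu\Delta=0$, hence $\mu=0$. Applying it to $w$ then gives $\delta u\,w=0$, so $\delta\hat u=\Omega(x)\hat u$ with $\Omega$ rational. By regularity $\Omega$ is finite everywhere, including infinity, so it is constant. The formula for $\delta v$ follows.

(b) At each $x$ the solutions $\delta\hat U$ form a space of dimension $12-6$. The map $\Omega\mapsto\Omega\hat U$ is injective on antisymmetric matrices, since these cannot have rank one. So $\delta\hat U=\Omega(x)\hat U$ for a unique $\Omega(x)$, which is again rational and everywhere finite.

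(c) If $\bar P\,\delta P=-P\,\overline{\delta P}$, then $P$ divides $\delta P$. The kernel is therefore $i\mathbb RP$ on $\Pi_L$ and zero on $\Pi_{L-1}$. Counting dimensions finishes the proof. ∎

The second fact is the classical spectral factorization theorem [13]. We include a proof because we need the singular case.

**Lemma 2.** Let a Hermitian matrix polynomial $\hat G(x)$ be positive semidefinite for all real $x$, with generic rank $n$. Then $\hat G=\hat N^\dagger\hat N$ for a polynomial matrix $\hat N$ with $n$ rows. The degree of column $i$ is half that of $\hat G_{ii}$.

*Proof.* A non-negative rational function is the squared modulus of a rational function. Cholesky elimination therefore gives a rational $\hat N$ with $n$ rows. The identity $\sum_k|\hat N_{ki}|^2=\hat G_{ii}$ excludes real poles and fixes the degrees.

Let $x_0$ be a non-real pole with leading Laurent coefficient $C$. Let $C'$ be the leading coefficient at $\bar x_0$, or $\hat N(\bar x_0)$ if there is no pole there. Since $\hat G$ has no pole, $C'^\dagger C=0$. With $Q$ the orthogonal projector on the range of $C$, multiply $\hat N$ on the left by
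$$1-Q+Q\,\frac{x-x_0}{x-\bar x_0}.$$
This matrix is unitary for real $x$. It lowers the order of the pole at $x_0$, and it does not raise the order at $\bar x_0$ because $QC'=0$. Repeating the step removes all poles. ∎

## 2 Symmetries of the distribution

Following Refs. [1,2], the number of independent observables is the generic rank of the Jacobian of the coefficients with respect to the amplitudes. It equals
$$n_C-n_d=2n_A-n_s,$$
where $n_d$, $n_A$ and $n_s$ count relations, complex amplitudes and continuous symmetries. Known symmetries give only an upper bound on this rank, so one must also show that there are no others.

**Theorem 1.** For every $L\ge1$, with $n_C=18L+1$, the counting is that of Table 1.

| Case | $2n_A$ | Independent observables | $n_s$ | $n_d$ |
|---|---|---|---|---|
| (i) massless, $S=P=0$ | $12L+4$ | $12L$ | $4$ | $6L+1$ |
| (ii) massless, with $S,P$ | $16L+8$ | $14L+1$ | $2L+7$ | $4L$ |
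| (iii) massive, $S=0$ | $14L+6$ | $14L+1$ | $5$ | $4L$ |
| (iv) massive, with $S$ | $16L+8$ | $\min(18L+1,\,16L+6)$ | $\max(7-2L,\,2)$ | $\max(2L-5,\,0)$ |
| (v) with tensors, any mass | $28L+12$ | $18L+1$ | $10L+11$ | $0$ |

*Table 1: Symmetries and relations for all waves up to spin $L$. Case (iii) contains the Standard Model. Row (i) agrees with Ref. [4] for $L=1$ and with the count of Ref. [7] for $L=2$.*

**Cases (i)–(iii).** Here $\xi=0$. By Lemma 1(a) with $u=N$ and $v=\bar N$, the map $N\mapsto M$ has rank $12L+4-4=12L$. In case (i), $c$ is a function of $G$, so it is also invariant under $N\to UN$ with $U\in U(2)$, and the total rank is $12L$. In cases (ii) and (iii), varying $P$ changes $c$ arbitrarily, by Lemma 1(c), and changes nothing else. This adds $2L+1$.

The symmetries can be written down. In case (ii) they are $U(2)$ together with all changes of $S$ and $P$ that preserve $|S|^2+|P|^2$. In case (iii), $N\to UN$ changes only the term $\kappa^2|V|^2$, and this is compensated by choosing $P'$ with
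$$|P'|^2=|P|^2+\kappa^2\big(|V|^2-|V'|^2\big).$$
For generic $P$ and $U$ near the identity, the right side is positive on the real line, so $P'$ exists. The fifth symmetry is the phase of $P$. For a pure P wave $P\propto x$, and only the $x^2$ term can be compensated. This explains why Ref. [3] finds four symmetries there.

**Case (v).** Evaluate the Jacobian of (2) at $T=T'=0$ with the other amplitudes generic. By Lemma 1(c), $\delta S$ changes $c$ arbitrarily and $\delta T$ changes $d$ arbitrarily. Neither changes $K$.

Up to a multiple of the identity, $K=\frac12U^TU$, where $U$ has rows ${\rm Re}\,H_\pm$ and ${\rm Im}\,H_\pm$. By Lemma 1(b), $U\mapsto U^TU$ has rank $12L+4-6=12L-2$. This is the dimension $(2L+1)+2(2L)+3(2L-1)$ of its target. So $K$ is arbitrary too, and the rank is $18L+1$.

**Case (iv).** Again $P$ contributes $2L+1$, so it suffices to show that $(N,S)\mapsto M$ has generic rank $\min(16L,\,14L+5)$. This is an upper bound: $M$ has $16L$ coefficients, and it depends on $14L+6$ real parameters, one of which is an overall phase.

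Set $r=0$ for $L=1$, $r=2$ for $L=2$, and $r=3$ for $L\ge3$. Then $r\le L$, and we must prove that the rank is at least $14L+2+r$.

*Step 1: a degenerate limit.* Complexification preserves the generic rank, so we replace $N,\bar N$ by independent matrices $u,v$. Then
$$G=v^Tu,\qquad \xi=\sigma^T(u+v),\qquad \sigma=\tfrac12\beta\kappa\,({\rm Re}\,S,\ {\rm Im}\,S)^T,$$
where $\sigma$ is now an arbitrary pair of polynomials in $\Pi_L$. The substitution $(u,v,\sigma)\to(gu,\,g^{-T}v,\,g\sigma)$ with constant $g$ preserves $G$ and gives
$$\xi=\sigma^Tv+(E\sigma)^Tu,\qquad E=g^Tg .$$
Such $E$ are dense among symmetric $2\times2$ matrices. We may therefore treat $E$ as an extra free symmetric matrix without changing the closure of the image.

Take the differential at $(u,v,\varepsilon\sigma,E=0)$, rescale $\delta E$ by $1/\varepsilon$, and let $\varepsilon\to0$. The rank cannot increase in this limit. The limiting differential is
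$$
\delta M=\delta G-\mu\mathbb 1+i[\delta\xi],\qquad \delta\xi=\delta\sigma^Tv+(\delta E\,\sigma)^Tu,\qquad \mu=\tfrac12(\delta G_{11}+\delta G_{22}).\tag{7}
$$
The variations $\delta u,\delta v$ give rank $12L$ by Lemma 1(a). It remains to find a point, and an $r$-dimensional space of $\delta E$, for which $\delta M=0$ forces $\delta\sigma=0$ and $\delta E=0$.

*Step 2: choice of the point.* Keep the notation $w,\tilde w,\Delta$ of Lemma 1, and put $y=w\times\tilde w$ and $Z=\tilde w\cdot\tilde w/s^2$. Take
$$v_1=(sa_1,\ isa_1,\ b_1),\qquad v_2=(sa_2,\ -isa_2,\ b_2),$$
with generic $a_k\in\Pi_{L-1}$ and $b_k\in\Pi_L$. Then $Z=-4a_1a_2(s^2a_1a_2+b_1b_2)$ has $4L-2$ simple roots, none at $\pm1$. At each root $\tilde w$ is a non-zero null vector, so $(\tilde w_1,\tilde w_2)\ne0$ there. Select $r$ of these roots, $x_1,\dots,x_r$.

Choose the first two columns of $u$ generically. Their hatted $2\times2$ block never vanishes, and it is invertible at the roots of $Z$, at $\pm1$ and at infinity. Define $\alpha_j\in\mathbb C^2$ by requiring $\alpha_j^Tu=\tilde w$ at $x_j$ in the first two components. For $L\ge2$ the blocks at $x_1$ and $x_2$ are independent, so $\alpha_1$ and $\alpha_2$ are not parallel.

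Fix the third column at each $x_j$ so that the plane spanned by $u_1,u_2$ contains $\tilde w$ but is not the plane orthogonal to $\tilde w$. At $x_j$ we then have
$$\tilde w=\alpha_j^Tu,\qquad \Delta=0,\qquad z_j\equiv u\,\tilde w\neq0 .$$
Moreover $y$ is a non-zero multiple of $\tilde w$ there, because both are orthogonal to the independent vectors $w$ and $\tilde w$.

Since $r\le L$, the third column remains free at any one further point, including infinity. This freedom can give $u$ rank two at any point where the block is singular. Where the block is invertible, it makes $(w_1,w_2)/s$ arbitrary, so $\Delta/s^2$ can be made non-zero at any other root of $Z$, at $\pm1$, or at infinity. These are finitely many non-empty Zariski-open conditions on an affine space, and they can be met together. Hence we may assume that:

- $u$ is regular;
- $\Delta$ has degree $4L$ and simple zeros at $\pm1$;
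- the common zeros of $\Delta$ and $Z$ are exactly $x_1,\dots,x_r$.

When $r>0$, the vectors $z_1,z_2$ are independent, because $\alpha_j\cdot z_j=0$. Choose $\sigma(x_1)=z_1$ and $\sigma(x_2)=z_2$. If $r=3$, choose $\sigma(x_3)=z_2$, unless $z_3\propto z_2$, in which case choose $\sigma(x_3)=z_1$. The $r$ functionals $z_j^T\delta E\,\sigma(x_j)$ are then independent. Restrict $\delta E$ to an $r$-dimensional space on which they remain so.

*Step 3: injectivity.* Suppose $\delta M=0$. Sandwiching (7) between $\tilde w^T$ and $w$ gives
$$\delta\xi\cdot y=i\mu\Delta .\tag{8}$$
At $x_j$ this reads $z_j^T\delta E\,\sigma(x_j)=0$, so $\delta E=0$.

Now $b\equiv\delta\xi=\delta\sigma^Tv$ is orthogonal to $\tilde w$. Expanding triple products, with $u_k\cdot w=0$, gives
$$(\tilde w\cdot\tilde w)\,(u_k\cdot b)\,w=\Delta\,(b\times\tilde w)\times u_k-(b\cdot y)\,u_k\times\tilde w .$$
By (8) the right side is proportional to $\Delta$. For $x\ne\pm1$ we have $w\neq0$, so $Z\,(u_k\cdot b)$ vanishes there at least to the order of $\Delta$. At $x=\pm1$ the $(1,2)$ entry of (7) gives $b_3=0$, and hence $u_k\cdot b=0$.

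Put $\Gamma=uv^T$ and $\rho=\prod_j(x-x_j)$. We have shown that $\Delta/\rho$, of degree $4L-r$, divides $\Gamma\delta\sigma$, of degree at most $3L$. If $r<L$, this gives $\delta\sigma=0$.

If $r=L$, then $\Gamma\delta\sigma=(\Delta/\rho)\gamma$ with constant $\gamma\in\mathbb C^2$, so
$$\rho\,\delta\sigma={\rm adj}(\Gamma)\,\gamma .$$
The matrix $\Gamma(x_j)$ is non-zero, since otherwise both $u_k$ would be parallel to $\tilde w$. Its left kernel is spanned by $\alpha_j$, so the rows of its adjugate are multiples of $\alpha_j^T$. Evaluating at $x_1$ and $x_2$ gives $\alpha_1\cdot\gamma=\alpha_2\cdot\gamma=0$. Thus $\gamma=0$ and $\delta\sigma=0$. This completes the proof of Theorem 1. ∎

For a pure P wave, lepton masses and scalars together remove all relations [1,3]. Table 1 shows that this persists through the D wave and ends at the F wave. From there on, the only continuous symmetries are the phase of $P$ and the common phase of $V$, $A$ and $S$.

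## 3 Hidden relations and the physical region

We now turn to cases (i)–(iii), where $\xi=0$. Equation (5) implies
$$d_3(1)=d_3(-1)=0 .\tag{9}$$
When (9) holds, $\hat M$ is a polynomial matrix. For real $h\in\Pi_{2L-2}$ define
$$\hat G_h=\hat M+h\ {\rm diag}(1,\,1,\,1-x^2),\qquad f_h=c-K_{33}-2(1-x^2)h .$$

**Theorem 2.** In cases (i)–(iii), a set of coefficients $(c,d,K)$ is produced by amplitudes if and only if (9) holds and there is a real $h\in\Pi_{2L-2}$ such that
$$\det\hat G_h\equiv0,\qquad \hat G_h(x)\succeq0\quad\text{for all real }x,\tag{10}$$
and, in addition:

- in case (i), $f_h\equiv0$;
- in case (ii), $f_h\ge0$ for all real $x$;
- in case (iii), $f_h\ge\kappa^2|V|^2$ for all real $x$, with $V$ obtained through (4) from at least one two-row polynomial factorization $\hat G_h=\hat N^\dagger\hat N$.

*Proof.* Necessity follows from (5) and (6), since $\hat G_h=\hat N^\dagger\hat N$ is a polynomial identity.

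Conversely, (10) and Lemma 2 give a two-row factor $\hat N$ with column degrees at most $(L-1,L-1,L)$. Equation (4) defines $V,A\in\mathcal V_L$, and these reproduce $M$. The remainder $f_h-\kappa^2|V|^2$ is a non-negative element of $\Pi_{2L}$, so it equals $|P|^2$ for some $P\in\Pi_L$. With $S=0$, this reproduces $c$. ∎

If $N$ is regular, any other two-row factor is $\Omega(x)N$, and $\Omega$ is constant and unitary by the argument of Lemma 1(a). The last test in case (iii) is then a search over $U(2)$.

**Relations in case (i).** The condition $f_h\equiv0$ requires
$$c(\pm1)=K_{33}(\pm1)\tag{11}$$
and fixes $h=(c-K_{33})/[2(1-x^2)]$. The determinant of $\hat G_h$ has degree at most $6L-4$. The $6L+1$ relations of Table 1 are therefore the four linear equations (9) and (11), and the $6L-3$ cubic equations
$$\text{coefficient of }x^k\text{ in }\det\hat G_h=0,\qquad k=0,\dots,6L-4.\tag{12}$$

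For a pure P wave, in the notation of Ref. [1], $h=2J_{2s}$ and
$$
\hat G_h=\begin{pmatrix}
2J_{2s}-J_3&-J_9+\frac i2\beta J_{6s}&-x(2J_4+i\beta J_7)\\
\ast&2J_{2s}+J_3&-x(2J_8-i\beta J_5)\\
\ast&\ast&-2x^2J_{2c}
\end{pmatrix},
$$
with the lower entries fixed by hermiticity. At $\beta=1$ its determinant gives the hidden relation of Ref. [1]. For S and P waves, (12) consists of three equations, as in Ref. [4].

For $L=2$, the 41 moments $\Gamma_i$ of Refs. [6,7] exceed our 37 coefficients by four, because that basis does not build in $K_{11}(\pm1)=K_{12}(\pm1)=0$. These four conditions, together with (9), (11) and the nine equations (12), are all 17 relations.

Ref. [7] contains seven of the linear relations and the cubic one with $k=8$. The remaining linear relation is
$$\Gamma_2+\sqrt5\,\Gamma_7+\sqrt{7/3}\,\big(\Gamma_4+\sqrt5\,\Gamma_9\big)=0,$$
and the remaining cubic ones are (12) with $k=0,\dots,7$.

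**Relations in cases (ii) and (iii).** Now $c$ no longer fixes $h$. However, $M+s^2h\,\mathbb 1$ is positive semidefinite and singular, so the lowest eigenvalue of the measured matrix is
$$\lambda_{\min}(x)=-(1-x^2)\,h(x),\qquad -1<x<1 .\tag{13}$$
The non-linear relations therefore say that *$\lambda_{\min}/\sin^2\theta_K$ is a polynomial in $\cos\theta_K$ of degree at most $2L-2$*.

To obtain a finite list, choose any $6L-3$ distinct points $t_j\in(-1,1)$ and let $I_m=\{m,\dots,m+2L-1\}$. The relations are
$$
\sum_{j\in I_m}\frac{\lambda_{\min}(t_j)}{(1-t_j^2)\prod_{k\in I_m,\,k\ne j}(t_j-t_k)}=0,\qquad m=1,\dots,4L-2.\tag{14}
$$
These divided differences vanish exactly when (13) holds at all the $t_j$ with a single $h\in\Pi_{2L-2}$. In that case $\det\hat G_h$ has $6L-3$ zeros and vanishes identically. Equations (9) and (14) are thus the $4L$ relations of Table 1. They hold for any lepton mass and any timelike or pseudoscalar amplitude.

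**Unphysical angles.** The positivity in (10) is needed outside $|x|\le1$. For example, $J=(2-x^2)\sin^2\theta_l$ is non-negative and satisfies every relation of case (i), with $h=0$. But $\hat G_0={\rm diag}(0,0,2-x^2)$ is not positive semidefinite at $x=2$. No finite set of partial waves produces this distribution in case (i).

**Binned data.** Measurements sum over ranges of $q^2$ and $m_{K\pi}$, and often over $B$ and $\bar B$. The conditions that survive can also be given exactly.

**Theorem 3.** In cases (i) and (ii), a set of coefficients is a sum or integral of physical distributions if and only if it satisfies the conditions of Theorem 2 with $\det\hat G_h\equiv0$ omitted. Every such set is a sum of two physical distributions.

*Proof.* Both $\hat G_h$ and $f_h$ are linear in $(c,d,K,h)$, so the stated conditions are preserved by sums and integrals.

Conversely, Lemma 2 gives a factor $\hat N$ with at most three rows. Assign the first two rows to one distribution, and the third, completed by a zero row, to another. In case (ii), write $f_h=|P|^2$ and assign $P$ to the first. ∎

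The cubic relations (12) cannot be tested as equalities on binned data, as was noted for the known one in Ref. [7]. Theorem 3 gives their optimal replacement, $\hat G_h(x)\succeq0$ on the real line. In case (i), for $L=2$, this is a direct test on the published moments with no auxiliary parameter.

In case (iii), $M$ is additive if $d$ is weighted by $\beta(q^2)$ event by event. The existence of an $h$ with $\hat G_h\succeq0$ then remains necessary.

## 4 Construction of transverse observables: $A_T^{(i)}$

The asymmetries $A_T^{(2)}$ [14] and $A_T^{(5)}$ [2] are functions of the transverse $2\times2$ block of $G$. Equation (13) expresses that block through measured quantities. In cases (i)–(iii), at fixed $q^2$ and $m_{K\pi}$, they therefore extend to
$$
A_T^{(2)}(x)=\frac{G_{22}-G_{11}}{G_{11}+G_{22}}=\frac{K_{11}}{\lambda_{\min}},
$$
$$
A_T^{(5)}(x)=\frac{\sqrt{G_{11}G_{22}-|G_{12}|^2}}{G_{11}+G_{22}}
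=\frac12\sqrt{1-\frac{K_{11}^2+K_{12}^2+\beta^2d_3^2/4}{\lambda_{\min}^2}} .
$$
Their main properties are:

- They are invariant under all symmetries of cases (i)–(iii). For given $V$ and $A$ they do not depend on the lepton mass or on $P$.
- For a pure P wave they reduce to the observables of Refs. [1,14]. For example, $A_T^{(2)}=J_3/(2J_{2s})$.
- The S wave has no transverse amplitude, so for $L=1$ they are independent of $x$ and equal their P-wave values. No line shape is needed, even with massive leptons, where linear combinations of moments cannot separate the two waves [8].
- For $L=1$, Eq. (14) says that $\lambda_{\min}/\sin^2\theta_K$ is constant. A violation requires higher waves, tensors, or scalars together with a lepton mass, unless it is an effect of binning, QED corrections or the detector.

## 5 Conclusions

We have determined the numbers of symmetries and hidden relations of $B\to K\pi l^+l^-$ for every maximal spin $L$ and all five operator classes. In cases (i)–(iii), which include the Standard Model at any lepton mass, the relations follow from one determinant or one eigenvalue. Together with positivity on the whole real $\cos\theta_K$ axis, they are sufficient for amplitudes to exist. This completes the list of D-wave relations and gives the exact binned region in cases (i) and (ii).

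The $2L-5$ relations that appear with massive leptons and scalars for $L\ge3$ have been counted but not written in closed form. We have not determined the exact physical regions in cases (iv) and (v), and we have made no comparison with data.
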